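\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\op}{\operatorname}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Completions of null wave fronts along light rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which null wave fronts in an arbitrary space-time
have $L$-completions, that is, can be prolonged to wave fronts
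ruled by entire light rays.
In Lorentz-Minkowski space, and in every real analytic globally
hyperbolic space-time, they are exactly the limits of real analytic
null wave fronts, in the $C^0$-sense or equivalently in the
$C^\infty$-sense.
On any connected non-compact manifold they form a closed nowhere
dense set, even among embedded null hypersurfaces.
We also prove a sphere theorem, with no curvature assumption,
for $L$-complete null wave fronts with compact singular set.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\R^{n+1}_1$ $(n\ge 2)$ be Lorentz-Minkowski space.
A wave front $f:\Sigma^{n-1}\to\R^n$ with unit normal $\nu$
generates a null wave front
\begin{equation}\label{eq:normal}
\R\times\Sigma^{n-1}\ni(t,x)\mapsto\big(t,f(x)+t\nu(x)\big)\in\R^{n+1}_1,
\end{equation}
which is {\it $L$-complete}: its rulings are entire light-like lines.
Akamine, Honda, Umehara and Yamada \cite[Theorem 2.6]{AHUY}
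proved that all $L$-complete null wave fronts arise in this way.
Their structure theorem \cite[Theorem 3.4]{AHUY} carries this
description over to null wave fronts $F:M^n\to\R^{n+1}_1$ satisfying a
condition called {\it admissibility}, which holds in the real analytic
case. Namely, such an $F$ has an {\it $L$-completion}: it is the
composition of a local diffeomorphism $M^n\to\R\times\Sigma^{n-1}$
with a map \eqref{eq:normal}.
Admissibility is not necessary for this. Indeed, the non-admissible
front of \cite[Example 3.7]{AHUY} is itself $L$-complete.
So one asks whether the hypothesis can be dropped, and if not, what
the right hypothesis is.

It cannot be dropped. For $x\in\R^{n-1}$, set $\chi(x):=e^{-1/x_1}$ if
$x_1>0$ and $\chi(x):=0$ otherwise. Let $\nu_\pm$ be the upward unit
normals of the graphs $f_-(x):=(x,0)$ and $f_+(x):=(x,\chi(x))$. Then
\begin{equation}\label{eq:slit}
F(t,x):=\big(t,f_\pm(x)+t\nu_\pm(x)\big)\qquad(\pm t\ge 0)
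\end{equation}
is a null wave front on the slit space
$(\R\times\R^{n-1})\setminus\{t=0,\ x_1\ge0\}$.
Its family of light rays branches along $x_1=0$, and it has no
$L$-completion (cf.\ Example~\ref{ex:slit}).

In Section 3, we prove that branching, suitably defined, is the only
obstruction (cf.\ Theorem~\ref{thm:main}).
This holds in every space-time, with no causality condition.
The same theorem shows that the existence of an $L$-completion can be
tested on compact sets and is preserved under $C^0$-limits.
In $\R^{n+1}_1$, and in any real analytic globally hyperbolic
space-time, it gives the following characterization:
{\it a null wave front has an $L$-completion if and only if it is a
limit of real analytic null wave fronts.}
Thus the structure theorem of \cite{AHUY} holds precisely on the closure
of the class treated there.
We also construct a universal $L$-completion, and decide when $F$ is
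the restriction of an $L$-complete front to an open subset
(cf.\ Corollary~\ref{cor:univ}).

In \cite{AHUY}, the structure theorem is informally described as
covering most null wave fronts.
In Section 4, we show that for the compact-open $C^\infty$-topology
the opposite is true. On a connected non-compact manifold, the null
wave fronts {\it without} $L$-completion form an open dense set, and
this remains so among null embeddings (cf.\ Corollary~\ref{cor:generic}).

An $L$-complete null wave front with non-empty compact singular set is
called {\it complete}. In $\R^{n+1}_1$ with $n\ge3$, these come from
closed convex hypersurfaces \cite[Theorem 4.4]{AHUY}.
In Section 5, we extend this to a class of space-times which contains
$\R\times(\R^n,g_0)$ for every complete Riemannian metric $g_0$
(cf.\ Theorem~\ref{thm:sphere}).

The correspondence between null hypersurfaces and Legendrian families
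of light rays, recalled in Section 1, is known; see Low \cite{L} and
Chernov \cite{C}. It is also known that any vector field can be
completed on a possibly non-Hausdorff manifold (Palais \cite{P},
Kamber-Michor \cite{KM}), and a slit plane appears for this reason in
\cite[Example 3]{KM}. The problem here is to obtain a Hausdorff
manifold. We solve it in Section 2 for arbitrary maps of constant rank.
Section 5 depends only on Section 1. Appendix A is used in Section 2,
and Appendix B in Section 3.

\section{Properties of null wave fronts in space-times}

Manifolds are Hausdorff and second countable. Unless otherwise stated,
maps are $C^\infty$ and paths are continuous.
Let $(X,g)$ be a {\it space-time}, that is, a connected time-oriented
Lorentzian manifold of dimension $n+1\ge3$.
We fix a complete Riemannian metric $h$ on $X$, and consider the
$2n$-manifold
$$
\mc P:=\{v\in TX\,;\,v\text{ is future light-like and }h(v,v)=2\}
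$$
with its projection $\pi:\mc P\to X$ and the $1$-form
$\Theta_v:=g(v,d\pi(\cdot))$.
The light-like geodesics, parametrized with $h$-speed $\sqrt2$, define
a flow $\Phi_s$ on $\mc P$. It exists for all $s\in\R$, because $h$ is
complete and $\pi$ is proper. We denote its generator by $Z$.

\begin{fact}\label{fact:Z}
The kernel of the restriction of $d\Theta$ to $\op{Ker}\Theta$ is $\R Z$.
In particular, $\Phi_s$ preserves $\op{Ker}\Theta$.
\end{fact}

In fact, identify $TX$ with the symplectic manifold $T^*X$, and let $H$
and $R$ be the geodesic spray and the radial field.
The vectors tangent to the bundle of light-cones and annihilated by the
Liouville form make up the symplectic orthogonal of the isotropic plane
$\R H+\R R$. So this plane is the kernel of the symplectic form on them,
and it meets $T\mc P$ in $\R Z$.

\begin{definition}
A map $F:M^n\to X$ is a {\it null wave front} if $F=\pi\circ\mc L_F$
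for an immersion $\mc L_F:M^n\to\mc P$ with $\mc L_F^*\Theta=0$.
We call $\mc L_F$ the {\it canonical lift}.
A point where $F$ is not an immersion is called {\it singular}.
\end{definition}

For $X=\R^{n+1}_1$ and Euclidean $h$, this agrees with
\cite[Proposition 1.7]{AHUY}.
By Fact~\ref{fact:Z}, an $n$-dimensional $d\Theta$-isotropic subspace of
$\op{Ker}\Theta$ contains $Z$. So there is a unique vector field $\xi$ on
$M^n$ with $d\mc L_F(\xi)=Z$. Its integral curves are the
{\it generators} of $F$, and $F$ is {\it $L$-complete} if $\xi$ is
complete. This means that each generator runs through a whole
inextendible light-like geodesic, and so it does not depend on $h$.

The next lemma is the usual Morse-Sturm argument for focal points.

\begin{lemma}\label{lem:focal}
A singular point $p$ of a null wave front is isolated among the singular
points along its generator. Every generator passing sufficiently close
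to $p$ contains a singular point.
\end{lemma}

\begin{proof}
Take coordinates $(s,x_1,\dots,x_{n-1})$ centered at $p$ in which the
curves $s\mapsto F(s,x)$ are affinely parametrized light-like geodesics
along the generators. A prime denotes the (covariant) $s$-derivative.
Let $e_1,\dots,e_{n-1}$ be orthonormal fields along $F$, perpendicular to
$F'$, with $e_i'=0$. Set $A:=(g(e_i,F_{x_j}))$.
The singular points are the zeros of $\det A$.
Differentiating $g(F_{x_i},F')=0$ with respect to $x_j$, we see that
$A^TA'$ is symmetric. Since $\mc L_F$ is an immersion,
$\op{Ker}A\cap\op{Ker}A'=\{0\}$. Hence
$$
|(A'+\sqrt{-1}A)v|^2=|A'v|^2+|Av|^2>0\qquad
(v\in\mathbb C^{n-1}\setminus\{0\}).
$$
So the polynomial $\det(A'+cA)$ in $c$ is not zero, and we can choose
$c\in\R$ such that $B:=A'+cA$ is invertible near $p$.
The matrix $P:=AB^{-1}$ is symmetric, and
$P'=I-cP-PB'B^{-1}$ is positive definite on $\op{Ker}P$.
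Thus, for all small $\delta>0$, the matrices $P(\pm\delta,0)$ are
invertible and have different signatures. For fixed $\delta$, the same
holds for $P(\pm\delta,x)$ if $x$ is small, and then $\det A(s,x)=0$ for
some $|s|<\delta$.
\end{proof}

In particular, the regular points are dense, and so $\mc L_F$ is
determined by $F$. We say that null wave fronts $F_k:M^n\to X$
{\it converge to $F$ in $C^0$} (resp.\ {\it in $C^\infty$}) if
$\mc L_{F_k}\to\mc L_F$ uniformly (resp.\ with all derivatives) on
compact sets. For immersions, the lifts can be ignored:

\begin{lemma}\label{lem:C0}
If null wave fronts $F_k$ converge locally uniformly as maps into $X$ to
a null immersion $F$, then $\mc L_{F_k}\to\mc L_F$ locally uniformly.
\end{lemma}

\begin{proof}
Since $\pi$ is proper, it suffices to show that $p_k\to p$ and
$\mc L_{F_k}(p_k)\to v$ imply $v=\mc L_F(p)$.
Take a closed ball $B$ around $p$ which $F$ embeds into the domain of a
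function with time-like gradient. For large $k$, this function varies at
a rate bounded away from zero along the generators of $F_k$ in $B$.
So the generator from $p_k$ first reaches $\partial B$ at a bounded time
$s_k>0$. Passing to a subsequence, let $s_k\to s_*$.
Then $\gamma(s):=\pi\circ\Phi_s(v)$ lies in $F(B)$ for $0\le s\le s_*$,
and $s_*>0$ because $\gamma(s_*)\in F(\partial B)$.
Hence the light-like vector $v$ is tangent to $F$ at $p$, that is,
$v=\mc L_F(p)$.
\end{proof}

Suppose now that $X$ is globally hyperbolic. By \cite{BS}, it has a
{\it Cauchy temporal function} $t:X\to\R$. This means that $t$ has
time-like gradient and increases from $-\infty$ to $\infty$ along each
inextendible future causal curve.
Each orbit of $Z$ meets $\mc N:=(t\circ\pi)^{-1}(0)$ exactly once, and
transversally. So we identify
$$
\mc P=\R\times\mc N,
$$
where the first coordinate is $t\circ\pi$ and the orbits are the lines
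$\R\times\{y\}$. By Fact~\ref{fact:Z}, $\theta:=\Theta|_{\mc N}$ is a
contact form, and its pull-back to $\mc P$ has the same kernel as $\Theta$.
For a null wave front $F$ we write
$$
\mc L_F=(\tau,\ell_F),
$$
and call $\ell_F:M^n\to\mc N$ the {\it ray map}.
The kernel of $d\ell_F$ is $\R\xi$, so $\ell_F$ has constant rank $n-1$.
Moreover, $\ell_F^*\theta=0$ and $d\tau(\xi)>0$.

Conversely, a Legendrian immersion $\lambda:\Sigma^{n-1}\to\mc N$ gives
an $L$-complete null wave front
$$
\mc F^\lambda:\R\times\Sigma^{n-1}\ni(t,x)\mapsto\pi(t,\lambda(x))\in X,
$$
called a {\it normal form}. In $\R^{n+1}_1$ we have
$\mc N=\R^n\times S^{n-1}$, and $\lambda=(f,\nu)$ gives \eqref{eq:normal}.

\begin{proposition}[cf.\ \cite{L,C} and {\cite[Theorem 2.6]{AHUY}}]
\label{prop:normal}
Up to reparametrization, a null wave front in a globally hyperbolic
space-time is locally a restriction of a normal form.
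If it is $L$-complete, then it is a normal form.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a level set of $\tau$, and set $\lambda:=\ell_F|_\Sigma$.
Send $(t,x)\in\R\times\Sigma$ to the point with $\tau=t$ on the generator
through $x$, whenever it exists. Since $d\tau(\xi)>0$, this is a
diffeomorphism from an open set onto a neighborhood of $\Sigma$, and its
composition with $F$ is $\mc F^\lambda$.
If $F$ is $L$-complete, then $\tau$ maps each generator onto $\R$, and we
get a diffeomorphism $\R\times\Sigma\to M^n$.
\end{proof}

\section{A factorization theorem for maps of constant rank}

Let $\phi:A\to B$ be a map of constant rank $m\ge1$ between manifolds.
A {\it factorization} of $\phi$ is an expression $\phi=\lambda\circ\rho$,
where $\rho:A\to\Sigma^m$ is a submersion into an $m$-manifold and
$\lambda:\Sigma^m\to B$ is an immersion. We may always assume that $\rho$
is surjective.

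A {\it slice} is an $m$-dimensional submanifold $D\subset A$ on which
$\phi$ is an embedding. By the rank theorem, each $a\in A$ lies on a slice,
and any slice $D$ through $a$ has the following property:
\begin{itemize}
\item[(S)] $a$ has arbitrarily small open neighborhoods $U$ such that each
point of $U$ is joined to $D\cap U$ by a path on which $\phi$ is constant.
\end{itemize}
So the germ of the submanifold $\phi(D)$ at $\phi(a)$ does not depend on
$D$. We call it the {\it sheet} of $\phi$ at $a$.

\begin{definition}\label{def:retrace}
The {\it retracing paths} of $\phi$ form the smallest class of paths in $A$
which contains the constant paths, is closed under concatenation, and obeys
the following rule:
\begin{itemize}
\item[(R)] if $\alpha,\beta:[0,1]\to A$ satisfy
$\phi\circ\alpha=\phi\circ\beta$, and $c$ is a retracing path from
$\alpha(0)$ to $\beta(0)$, then the path $\alpha^{-1}\cdot c\cdot\beta$ from
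$\alpha(1)$ to $\beta(1)$ is retracing.
\end{itemize}
We write $a\approx b$ if a retracing path joins $a$ to $b$.
The map $\phi$ is {\it unbranched} if its sheets at $a$ and $b$ coincide
whenever $a\approx b$.
\end{definition}

Thus the image of a retracing path goes around a finite tree mapped into
$B$, passing each edge once in each direction.
The reverse of a retracing path is retracing, so $\approx$ is an
equivalence relation. It is modeled on Stallings' folding of graphs \cite{S}.

\begin{theorem}\label{thm:factor}
The following conditions on $\phi$ are equivalent:
\begin{enumerate}
\item[(a)] $\phi$ has a factorization.
\item[(b)] $\phi$ is unbranched.
\item[(c)] There exist open sets $A_1\subset A_2\subset\cdots$ with union
$A$, manifolds $\Sigma_k$ of dimension $m$, and maps
$\rho_k:A_k\to\Sigma_k$ and $\lambda_k:\Sigma_k\to B$, such that
$\lambda_k\circ\rho_k\to\phi$ uniformly on compact sets.
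\end{enumerate}
In any factorization, $\rho$ is constant on the classes of $\approx$.
If {\rm(b)} holds, there is a factorization in which these classes are
exactly the fibers of $\rho$.
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(c) is trivial.

\smallskip
(a)$\Rightarrow$(b). For $\alpha,\beta$ as in (R), the set where
$\rho\circ\alpha=\rho\circ\beta$ is closed because $\Sigma^m$ is Hausdorff,
and open because $\lambda$ is locally injective.
By induction on the construction of retracing paths, $a\approx b$ implies
$\rho(a)=\rho(b)$. Both sheets are then the image under $\lambda$ of the
germ of $\Sigma^m$ at this point.

\smallskip
For the remaining implications we use Lemma~\ref{lem:quot} in Appendix A.
It says that the classes of an equivalence relation $\sim$ on $A$ are the
fibers of a factorization if
\begin{itemize}
\item[(Q1)] $a\sim b$ implies $\phi(a)=\phi(b)$,
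\item[(Q2)] the ends of a path on which $\phi$ is constant are equivalent,
\item[(Q3)] whenever $a\sim b$ and $V$ is a neighborhood of $b$, each point
sufficiently near $a$ is equivalent to a point of $V$, and
\item[(Q4)] $\sim$ is closed in $A\times A$.
\end{itemize}
We fix a Riemannian metric on $B$, with distance $d$.

\smallskip
(b)$\Rightarrow$(a). The relation $\approx$ clearly satisfies (Q1).
Taking $c$ and $\alpha$ constant in (R), we get (Q2).
For (Q3), take a slice $D'\subset V$ through $b$.
Since the sheets at $a$ and $b$ coincide, $a$ has a connected open
neighborhood $U$ with $\phi(U)\subset\phi(D')$.
For a path $\alpha$ in $U$ starting at $a$, the rule (R) with
$\beta:=(\phi|_{D'})^{-1}\circ\phi\circ\alpha$ gives
$\alpha(1)\approx\beta(1)\in V$.

To prove (Q4), let $a_k\approx b_k$, $a_k\to a$ and $b_k\to b$.
Take slices $D\ni a$ and $D'\ni b$, with the metrics induced by $\phi$.
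By (S) and (Q2), we may assume that $a_k\in D$ and $b_k\in D'$.
Choose $\epsilon>0$ such that the closed $2\epsilon$-ball $K$ around $b$ in
$D'$ is compact. Fix $k$ so large that $b_k$ is within distance $\epsilon$
of $b$ in $D'$, and that there is a smooth path $\alpha:[0,1]\to D$ from
$a_k$ to $a$ of length less than $\epsilon$. Consider the interval
$$
J:=\{u\in[0,1]\,;\,\phi\circ\alpha([0,u])\subset\phi(D')\},
$$
which contains $0$. The path
$\beta:=(\phi|_{D'})^{-1}\circ\phi\circ\alpha$ on $J$ starts at $b_k$ and
has length less than $\epsilon$, so it stays in $K$.
Since $\phi(K)$ is closed, $J$ is closed.
For $u\in J$ we have $\alpha(u)\approx\beta(u)$ by (R), so the sheets at
these two points coincide. Hence $J$ is open in $[0,1]$, and $J=[0,1]$.
Now $\phi(\beta(1))=\phi(a)=\phi(b)$ gives $\beta(1)=b$, and so $a\approx b$.

\smallskip
(c)$\Rightarrow$(a). Set $\phi_k:=\lambda_k\circ\rho_k$.
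For $a,b\in A_k$, let $d_k(a,b)\in[0,\infty]$ be the infimum of
$\op{diam}\lambda_k(c)$ over all paths $c$ in $\Sigma_k$ from $\rho_k(a)$ to
$\rho_k(b)$. The function
$$
\delta(a,b):=\limsup_{k\to\infty}d_k(a,b)
$$
is symmetric and satisfies the triangle inequality. Moreover,
$$
d(\phi(a),\phi(b))\le\delta(a,b),\qquad
\delta(a,b)\le\op{diam}\phi(c)
$$
for every path $c$ in $A$ from $a$ to $b$.
In particular, $\delta(a',a)\to0$ as $a'\to a$.
So the condition $\delta(a,b)=0$ defines an equivalence relation $\sim$
satisfying (Q1), (Q2) and (Q4).

It remains to prove (Q3). Let $a\sim b$, and let $D\subset V$ be a closed
coordinate ball in a slice through $b$. We identify $D$ with the closed unit
ball of $\R^m$, so that $b=0$. Take a map $r:B\to\R^m$ with
$r\circ\phi=\op{id}$ on $D$. For large $k$, we have
\begin{equation}\label{eq:close}
|r\circ\phi_k(x)-x|<1/8\qquad(x\in D).
\end{equation}
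Let $W_k$ be the component of $\{|r\circ\lambda_k|<1/2\}\subset\Sigma_k$
containing $\rho_k(b)$. We claim that
\begin{equation}\label{eq:onto}
W_k\subset\rho_k(D).
\end{equation}
By \eqref{eq:close}, $\rho_k(\partial D)$ does not meet $W_k$. So
$$
\rho_k:D\cap\rho_k^{-1}(W_k)\to W_k
$$
is a proper map between $m$-manifolds without boundary, with connected
target, and it has a degree modulo $2$.
Take a regular value $y$ of $r\circ\phi_k|_D$ with $|y|<1/8$.
By \eqref{eq:close}, $y$ has an odd number of preimages in $D$, all lying in
the ball $\{|x|<1/4\}$, and $\rho_k$ maps this ball into $W_k$.
Sort these preimages by their images under $\rho_k$.
We find $w\in W_k$ with $r\circ\lambda_k(w)=y$ which has an odd number of
preimages in $D$. By the chain rule, $w$ is a regular value of $\rho_k|_D$.
So the degree is odd, proving \eqref{eq:onto}.

Choose $\epsilon>0$ such that $|r|<1/2$ on the $2\epsilon$-ball around
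$\phi(b)$. If $a'$ is sufficiently near $a$, then $\delta(a',b)<\epsilon$.
For large $k$, some path from $\rho_k(b)$ to $\rho_k(a')$ is then mapped
into this ball by $\lambda_k$, so that $\rho_k(a')\in W_k$.
By \eqref{eq:onto}, $\rho_k(a')=\rho_k(b_k)$ for some $b_k\in D$.
Since $\phi_k\to\phi$ uniformly on $D\cup\{a'\}$, we get
$\phi(b_k)\to\phi(a')$. So $b_k$ converges to a point $b'\in D$.
Using the segment $[b_k,b']\subset D$, we obtain
$$
d_k(a',b')=d_k(b_k,b')\le\op{diam}\phi_k([b_k,b'])\to0 .
$$
Thus $a'\sim b'\in V$, proving (Q3).
\end{proof}

The following lemma uses the argument of \cite[Lemma B.5]{AHUY}.

\begin{lemma}\label{lem:analytic}
A real analytic map of constant rank is unbranched.
\end{lemma}

\begin{proof}
For $\alpha,\beta$ as in (R), let $J$ be the set of $u$ such that the sheets
at $\alpha(u)$ and $\beta(u)$ coincide. It is open by (S).
At a limit point of $J$, the two sheets have the same tangent space.
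So they are represented by graphs of real analytic maps over a common ball.
These maps agree on a non-empty open set, hence everywhere.
Thus $J$ is closed, and the assertion follows by induction.
\end{proof}

\section{A characterization of null wave fronts with $L$-completions}

\begin{definition}
An {\it $L$-completion} of a null wave front $F:M^n\to X$ is a pair
$(\check F,\mc I)$ of an $L$-complete null wave front
$\check F:\check M^n\to X$ and an immersion $\mc I:M^n\to\check M^n$ such
that $F=\check F\circ\mc I$.
\end{definition}

Since a front determines its lift, we then have
$\mc L_F=\mc L_{\check F}\circ\mc I$. So in $\R^{n+1}_1$ this is what
\cite[Theorem 3.4]{AHUY} provides for admissible fronts.
In a general space-time there is no ray map, and we use instead the
{\it extended lift}
$$
\hat{\mc L}_F:\R\times M^n\ni(s,p)\mapsto\Phi_s(\mc L_F(p))\in\mc P.
$$
Since $Z$ is tangent to $\mc L_F$, the image of its differential is
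$d\Phi_s\circ d\mc L_F(T_pM^n)$. Hence $\hat{\mc L}_F$ has constant rank
$n$, and $\hat{\mc L}_F^*\Theta=0$.

When $(X,g)$ is real analytic, we take $h$ and $t$ to be real analytic
(see Appendix B), and fix any compatible real analytic structure on $M^n$.
A null wave front is then called {\it real analytic} if its canonical
lift is so.

\begin{theorem}\label{thm:main}
For a null wave front $F:M^n\to X$ in an arbitrary space-time, the
following conditions are equivalent:
\begin{enumerate}
\item $F$ has an $L$-completion.
\item The extended lift $\hat{\mc L}_F$ is unbranched.
\item The restriction of $F$ to each relatively compact open subset has an
$L$-completion.
\item $F$ is a $C^0$-limit of null wave fronts which have $L$-completions.
\end{enumerate}
If $X$ is globally hyperbolic, they are also equivalent to
\begin{enumerate}
\item[(5)] The ray map $\ell_F$ is unbranched.
\end{enumerate}
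If $X$ is globally hyperbolic and real analytic $($for example,
$X=\R^{n+1}_1)$, they are also equivalent to each of
\begin{enumerate}
\item[(6)] $F$ is a $C^\infty$-limit of real analytic null wave fronts
$M^n\to X$.
\item[(7)] $F$ is a $C^0$-limit of real analytic null wave fronts
$M^n\to X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (1) holds if and only if $\hat{\mc L}_F$ has a
factorization. Let $(\check F,\mc I)$ be an $L$-completion, and let $\psi_s$
be the flow of the vector field $\xi$ of $\check F$. Then
\begin{equation}\label{eq:rho}
\rho(s,p):=\psi_s(\mc I(p))
\end{equation}
is a submersion, and $\hat{\mc L}_F=\mc L_{\check F}\circ\rho$.
Conversely, let $\hat{\mc L}_F=\lambda\circ\rho$ be a factorization with
$\rho:\R\times M^n\to\check M^n$ surjective.
Then $\lambda^*\Theta=0$, so $\check F:=\pi\circ\lambda$ is a null wave
front. The curves $s\mapsto\rho(s,p)$ $(s\in\R)$ are its generators, so it is
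$L$-complete. The map $\mc I:=\rho(0,\cdot)$ satisfies
$\lambda\circ\mc I=\mc L_F$. Hence it is an immersion, and
$(\check F,\mc I)$ is an $L$-completion.

Theorem~\ref{thm:factor} now gives (1)$\Leftrightarrow$(2).
Obviously (1) implies (3) and (4).
Each of (3) and (4) implies condition (c) of Theorem~\ref{thm:factor} for
$\hat{\mc L}_F$, and hence (1). For (3), take $A_k:=\R\times M_k$, where
$\{M_k\}$ exhausts $M^n$ by relatively compact open sets. For (4), note that
the extended lifts converge locally uniformly if the canonical lifts do.

Let $X$ be globally hyperbolic. By Proposition~\ref{prop:normal}, an
$L$-completion can be written as $(\mc F^\lambda,(\tau,\rho))$, and then
$\ell_F=\lambda\circ\rho$ is a factorization.
Conversely, if $\ell_F=\lambda\circ\rho$ is a factorization with $\rho$
surjective, then $\lambda$ is Legendrian, and $(\mc F^\lambda,(\tau,\rho))$
is an $L$-completion. So Theorem~\ref{thm:factor} gives
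(1)$\Leftrightarrow$(5).

Finally, let $X$ also be real analytic. Clearly (6) implies (7).
By Lemma~\ref{lem:analytic} and (2)$\Rightarrow$(1), (7) implies (4).
Assume (1), write $F=\mc F^\lambda\circ\mc I$ with
$\lambda:\Sigma^{n-1}\to\mc N$, and give $\Sigma^{n-1}$ a real analytic
structure. By Proposition~\ref{prop:Leg}, $\lambda$ is a $C^\infty$-limit of
real analytic Legendrian immersions $\lambda_k$.
By Fact~\ref{fact:approx}, $\mc I$ is a $C^\infty$-limit of real analytic
immersions $\mc I_k:M^n\to\R\times\Sigma^{n-1}$.
The real analytic null wave fronts $\mc F^{\lambda_k}\circ\mc I_k$ converge
to $F$ in $C^\infty$, which proves (6).
\end{proof}

\begin{remark}
If $F$ is an immersion, locally uniform convergence of the maps into $X$
suffices in (4) and (7), by Lemma~\ref{lem:C0}.
In $\R^{n+1}_1$, real analytic fronts are admissible and admissible fronts
have $L$-completions \cite[Theorem 3.4]{AHUY}. So the fronts with
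$L$-completions form exactly the closure of the set of admissible ones.
\end{remark}

\begin{corollary}\label{cor:univ}
Suppose that $F$ has an $L$-completion. Then it has a universal one
$(\check F,\mc I)$: for each $L$-completion $(F',\mc I')$, there is a unique
immersion $\Psi$ with $\check F=F'\circ\Psi$ and $\mc I'=\Psi\circ\mc I$.
Moreover, $F$ is the restriction of an $L$-complete null wave front to an
open subset if and only if no retracing path of $\hat{\mc L}_F$ joins two
distinct points of $\{0\}\times M^n$.
\end{corollary}

\begin{proof}
Let $(\check F,\mc I)$ come from the factorization whose submersion $\rho$
has the classes of $\approx$ as fibers. The submersion $\rho'$ given by
\eqref{eq:rho} for $(F',\mc I')$ is constant on these classes.
So $\rho'=\Psi\circ\rho$ for a unique map $\Psi$, which has the required
properties. Conversely, any $\Psi$ with these properties commutes with the
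flows, and so satisfies $\rho'=\Psi\circ\rho$.
It follows that some $\mc I'$ is injective if and only if $\mc I$ is
injective, which is the last assertion.
\end{proof}

\begin{example}\label{ex:slit}
For the front \eqref{eq:slit}, consider the polygonal path with vertices
$$
(-1,0),\quad(-1,-e_1),\quad(1,-e_1),\quad(1,0)\qquad(e_1:=(1,0,\dots,0)).
$$
The ray map is constant on the middle edge and traces the same curve in
opposite directions on the other two. So the path is retracing.
The sheets at its ends are the germs at $x=0$ of the images of
$(f_-,\nu_-)$ and $(f_+,\nu_+)$, which differ.
Hence this front has no $L$-completion.
\end{example}

\section{Genericity of null wave fronts without $L$-completions}

A null wave front on a compact manifold is $L$-complete.
On a non-compact manifold, we can insert a branching like that of
Example~\ref{ex:slit} without changing the domain.

\begin{theorem}\label{thm:dense}
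Let $M^n$ be connected and non-compact, let $F:M^n\to X$ be a null wave
front in an arbitrary space-time, and let $K\subset M^n$ be compact.
Then there exists a null wave front $F^*:M^n\to X$ which coincides with $F$
on $K$ and has no $L$-completion.
If $F$ is an immersion $($resp.\ an embedding$)$, then $F^*$ can be taken
to be so.
\end{theorem}

\begin{proof}
{\it Step 1. Making room in $M^n$.}
Take a closed subset $[0,\infty)\times\bar B^{n-1}$ of $M^n$, disjoint from
$K$, which is a tube around a properly embedded ray. In its coordinates
$(s,y)$, consider the vector field $-a(y)b(s)s^2\partial_s$.
Here $a,b\ge0$ are cut-off functions: $a=1$ near $0$ and $a=0$ near the
boundary, while $b=0$ for $s\le1$ and $b=1$ for $s\ge2$.
Extended by zero, this field is complete in positive time.
Its time-one map $j:M^n\to M^n$ is an open embedding which fixes $K$
pointwise. The points with $s>2$ and $y$ near $0$ escape to infinity in
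backward time $1/s<1$, so they are not in $j(M^n)$.
Thus $O:=M^n\setminus\overline{j(M^n)}$ is not empty.
Let $p_0$ be a boundary point of $O$. Then $p_0\notin K$, and each
neighborhood of $p_0$ meets both $O$ and $j(M^n)$.

\smallskip
{\it Step 2. A branching near $p_0$.}
Take a globally hyperbolic neighborhood $X_0$ of $F(p_0)$, with a Cauchy
temporal function $t$ vanishing at $F(p_0)$, and write
$\pi^{-1}(X_0)=\R\times\mc N$.
Let $B_r\subset\R^{n-1}$ be the open ball of radius $r$ centered at $0$.
We apply Proposition~\ref{prop:normal} and the Darboux theorem for Legendrian
submanifolds, and rescale the coordinates. This gives a neighborhood
$U=(-3,3)\times B_3$ of $p_0$, disjoint from $K$, on which
$F=\mc F^{\lambda_0}$, where $\lambda_0(x)=(x,0,0)$ in a chart $(x,y,z)$ of
$\mc N$ with $\op{Ker}\theta=\op{Ker}(dz-y\cdot dx)$.

Let $\chi\ge0$ be a function on $B_3$ which is positive exactly on $B_1$.
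For small $\epsilon>0$,
$$
\lambda_\epsilon(x):=(x,\epsilon\nabla\chi(x),\epsilon\chi(x))
$$
is a Legendrian embedding. Set $C:=\{-1,1\}\times\bar B_1$, and define
$G:M^n\setminus C\to X$ by
$$
G:=\begin{cases}
\mc F^{\lambda_\epsilon}&\text{on }(-1,1)\times B_3,\\
F&\text{on }M^n\setminus([-1,1]\times\bar B_1).
\end{cases}
$$
The two open sets cover $M^n\setminus C$, and the definitions agree on their
intersection. So $G$ is a null wave front.

Fix a unit vector $e\in\R^{n-1}$, and consider the polygonal arc
$$
\Gamma:=\big(\{0,2\}\times[e,2e]\big)\cup\big([0,2]\times\{2e\}\big)
\subset U\setminus C .
$$
Let $s(x)$ be the time in which $\Phi_s$ moves $(0,\lambda_0(x))$ along
$\R\times\{\lambda_0(x)\}$ to $(2,\lambda_0(x))$.
As $x$ runs from $2e$ to $e$, the two paths
$$
\alpha(x):=\big(s(x),(0,x)\big),\qquad\beta(x):=\big(0,(2,x)\big)
$$
in $\R\times\Gamma$ have the same composition with $\hat{\mc L}_G$.
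Their initial points are joined by a path over the generator
$[0,2]\times\{2e\}$ on which $\hat{\mc L}_G$ is constant.
So their terminal points are joined by a retracing path in $\R\times\Gamma$.
The sheets there are the germs at $(2,\lambda_0(e))$ of
$\R\times\lambda_\epsilon(B_3)$ and $\R\times\lambda_0(B_3)$, which differ.
By Theorem~\ref{thm:main}, the restriction of $G$ to an open set containing
$\Gamma$ never has an $L$-completion.

\smallskip
{\it Step 3. Returning to $M^n$.}
The set $C\cup\Gamma$ is a disjoint union of two closed discs and a polygonal
arc. Each of the three can be shrunk into an arbitrarily small neighborhood
of one of its points, by a diffeomorphism supported near it.
Since $n\ge2$, the compactly supported diffeomorphisms of $U$ act
transitively on triples of distinct points. So there is a diffeomorphism
$\sigma$ of $M^n$, supported in $U$, with $\sigma(C)\subset O$ and
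$\sigma(\Gamma)\subset j(M^n)$. Then $\sigma^{-1}\circ j$ is an open embedding
of $M^n$ into $M^n\setminus C$ whose image contains $\Gamma$. Hence
$$
F^*:=G\circ\sigma^{-1}\circ j
$$
has no $L$-completion, and $F^*=F$ on $K$.

\smallskip
{\it Step 4. Immersions and embeddings.}
It suffices to treat $G$. Take $\kappa:\R\to[0,1]$ supported in $(-2,2)$ with
$\kappa=1$ on $[-1,1]$. Define $F^\epsilon:M^n\to X$ by
$F^\epsilon(t,x):=\pi(t,\lambda_{\epsilon\kappa(t)}(x))$ on $U$, and by
$F^\epsilon:=F$ elsewhere. This is a $C^1$-small compactly supported
perturbation of $F$. So for small $\epsilon$ it is an immersion (resp.\ an
embedding) if $F$ is. Locally $G$ equals $F$ or $F^\epsilon$, which settles
the case of immersions.

Let $F$ and $F^\epsilon$ be embeddings, and suppose that $G(p_k)\to G(p)$.
We must show that $p_k\to p$. Note that $G=F^\epsilon$ at every point which
$G$ maps into $\{|t|\le1\}\subset X_0$. So we are done if $G(p)$ lies in the
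open set $\{|t|<1\}$. Otherwise $G(p)=F(p)$, and any subsequence with
$G(p_k)=F(p_k)$ converges to $p$. A subsequence with $G(p_k)\ne F(p_k)$ lies
in $(-1,1)\times\bar B_1$, where $G=F^\epsilon$. If there is one, then $G(p)$
lies in the compact set $F^\epsilon([-1,1]\times\bar B_1)\subset\{|t|\le1\}$.
So $G(p)=F^\epsilon(p)$, and this subsequence also converges to $p$.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $M^n$ be connected and non-compact. In the space of null wave fronts
$M^n\to X$ with the compact-open $C^\infty$-topology, those having an
$L$-completion form a closed nowhere dense subset. The same holds in the
spaces of null immersions and of null embeddings.
\end{corollary}

\begin{proof}
The subset is closed by Theorem~\ref{thm:main}, and its complement is dense
by Theorem~\ref{thm:dense}.
\end{proof}

In particular, by Lemma~\ref{lem:C0}, an open dense set of null embeddings
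$\R^n\to\R^{n+1}_1$ cannot be approximated by real analytic null
hypersurfaces, even uniformly on compact sets.

\section{A sphere theorem for complete null wave fronts}

As in \cite{AHUY}, we call an $L$-complete null wave front {\it complete} if
its singular set is compact and not empty. In this section, $M^n$ is connected.

\begin{proposition}\label{prop:compact}
A complete null wave front in a globally hyperbolic space-time is a normal
form over a compact connected manifold $\Sigma^{n-1}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:normal}, we may write $M^n=\R\times\Sigma^{n-1}$.
The projection of the singular set to $\Sigma^{n-1}$ is compact and not
empty. It is open by Lemma~\ref{lem:focal}, so it is all of $\Sigma^{n-1}$.
\end{proof}

We now consider a space-time $X=\R\times Y^n$ whose first coordinate $t$ is a
Cauchy temporal function. We fix a Riemannian metric on $Y$, and assume that
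\begin{itemize}
\item[(H1)] $Y$ is obtained by attaching $[0,\infty)\times S^{n-1}$ to a
compact manifold with boundary $S^{n-1}$, and
\item[(H2)] for each compact $K\subset Y$, there is $c>0$ such that
$\partial_t+w$ is time-like on $[0,\infty)\times K$ for all $w\in TY$ with
$|w|\le c$.
\end{itemize}
Condition (H2) holds, for example, if $\partial_t$ is a time-like conformal
Killing field.

\begin{theorem}\label{thm:sphere}
Assume {\rm(H1)}, {\rm(H2)} and $n\ge3$. Let
$F=(t,f):\R\times\Sigma^{n-1}\to\R\times Y$ be a complete null wave front in
normal form. Then $\Sigma^{n-1}$ is a closed manifold homotopy equivalent to
$S^{n-1}$. Moreover, for all large $T$,
\begin{enumerate}
\item $f$ embeds $E_T:=[T,\infty)\times\Sigma^{n-1}$ onto the complement of
the interior of a compact domain $D\subset Y$, and
\item $(\{T\}\times D)\cup F(E_T)$ is achronal, that is, no time-like curve
meets it twice.
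\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:compact}, $\Sigma^{n-1}$ is compact.
Choose $T_0\ge0$ such that $E:=E_{T_0}$ contains no singular point.
The tangent spaces of $F|_E$ are light-like hyperplanes, which contain no
time-like vector. By (H2), $df$ is invertible on $E$, and
$$
|df(v)|\ge c\,|dt(v)|
$$
at the points of $E$ lying over a compact set $K$.
So $t$ varies by at most $l/c$ along a lift to $E$ of a smooth path of length
$l$ in $K$. Since $t$ is proper on $E$, every smooth path in $Y$ can be lifted
from a given initial point as long as the lift does not reach $\partial E$.

Choose $W:=[a,\infty)\times S^{n-1}\subset Y$ disjoint from $f(\partial E)$.
There is $l>0$ such that each point of $K:=\overline{Y\setminus W}$ is joined
to $\partial W$ by a path in $K$ of length at most $l$.
Starting from a point of $E$ with $t>T_0+l/c$, we see that
$E\cap f^{-1}(W)$ is not empty. By the lifting property, it is a covering
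space of $W$. Since $n\ge3$, $W$ is simply connected, and so a component $W'$
is mapped diffeomorphically onto $W$.

The set $W'$ is closed in $E$ and non-compact, and its boundary is compact.
For large $T$, the connected set $E_T$ meets $W'$ but not $\partial W'$,
and so it lies in the interior of $W'$.
Since $W'\setminus E_T$ is relatively compact, this proves (1).
Let $W''\subset W'$ correspond to $[b,\infty)\times S^{n-1}$.
Taking first $b$ and then $T'$ large, we have
$$
E_{T'}\subset W''\subset E_T\subset W'.
$$
The inclusions $E_{T'}\subset E_T$ and $W''\subset W'$ are homotopy
equivalences. Hence so is $W''\subset E_T$, and $\Sigma^{n-1}$ is homotopy
equivalent to $S^{n-1}$.

The set in (2) is the graph of the function $u:Y\to\R$ which equals $T$ on $D$
and $\max(T,u_0)$ on $W$, where $u_0:=t\circ(f|_{W'})^{-1}$.
Along $F(W')$, the form $d(t-u_0)$ has a light-like kernel and is positive on
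$\partial_t$. So it is positive on all future time-like vectors, as is $dt$.
Therefore, along a future time-like curve, $t-u$ changes sign from negative to
positive at each of its zeros. It thus has at most one zero, proving (2).
\end{proof}

\begin{remark}
In $\R^{n+1}_1$, (2) implies that every open ball tangent to $\partial D$ from
outside is disjoint from $D$. Letting the radius tend to infinity, we see that
$D$ is convex. This recovers the convexity in \cite[Theorem 4.4]{AHUY}, which
is deduced there from the theorems of Hartman and Hadamard.
For a version of Hadamard's theorem in non-positive curvature, see
Alexander \cite{A}.
\end{remark}

\begin{example}
Condition (H2) cannot be omitted. Let $\Sigma=S^1\times S^{n-2}$ be the unit
normal bundle of a unit circle in $\R^n$ $(n\ge3)$. The slab $\{|t|<1/2\}$ of
$\R^{n+1}_1$ is globally hyperbolic with Cauchy hypersurface $\R^n$.
The map $(t,(p,\nu))\mapsto(t,p+t\nu)$ is an $L$-complete null wave front in
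this slab. Its singular set is $\{0\}\times\Sigma$, so it is complete.
\end{example}

\appendix

\section{A lemma on quotient manifolds}

The following variant of Godement's criterion is close to
\cite[Proposition B.7]{AHUY}.

\begin{lemma}\label{lem:quot}
Let $\phi:A\to B$ have constant rank $m$, and let $\sim$ be an equivalence
relation satisfying {\rm(Q1)--(Q4)}. Then $\Sigma:=A/{\sim}$ is an
$m$-manifold, and the projection $\rho:A\to\Sigma$ gives a factorization
of $\phi$.
\end{lemma}

\begin{proof}
By (Q3), $\rho$ is open. So $\Sigma$ is second countable, and it is Hausdorff
by (Q4). By (Q1), we can write $\phi=\lambda\circ\rho$.
For a slice $D$, the map $\rho|_D$ is injective by (Q1), and open by (S) and
(Q2). We use these maps as charts. The transition from $D$ to $D'$ is a
restriction of $(\phi|_{D'})^{-1}\circ\phi$, so it is smooth.
In the chart $D$, the map $\lambda$ is the embedding $\phi|_D$, and near a
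point of $D$ the map $\rho$ is the submersion $(\phi|_D)^{-1}\circ\phi$.
\end{proof}

\section{Real analytic approximation of Legendrian immersions}

We use the following results of Whitney, Grauert and Remmert
(see \cite[Sections 2.5 and 4.7]{H}).

\begin{fact}\label{fact:approx}
Every manifold has a compatible real analytic structure.
For real analytic manifolds $A$ and $B$, the real analytic maps are dense in
$C^\infty(A,B)$ with respect to the strong $($Whitney$)$ topology.
\end{fact}

Immersions and proper embeddings form open sets in this topology.
So a real analytic space-time has a proper real analytic embedding into a
Euclidean space, which induces a complete real analytic metric $h$.
A function sufficiently close to a Cauchy temporal function $t$ has time-like
gradient and differs from $t$ by less than $1$, so it is again Cauchy temporal.
Hence $t$ can also be taken real analytic.

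For closed submanifolds, the next assertion can be found in
\cite[Chapter 6]{CE}. We need it for immersions of non-compact manifolds, and
prove it by the Gray-Moser method.

\begin{proposition}\label{prop:Leg}
Let $\theta$ be a real analytic contact form on $\mc N$, and let $\Sigma$ be a
real analytic manifold. Each Legendrian immersion $\lambda:\Sigma\to\mc N$ is a
limit, in the compact-open $C^\infty$-topology, of real analytic Legendrian
immersions $\Sigma\to\mc N$.
\end{proposition}

\begin{proof}
The map $v\mapsto(\lambda^*(\iota_vd\theta),\theta(v))$ identifies the normal
bundle of $\lambda$ with the real analytic bundle
$q:T^*\Sigma\oplus\R\to\Sigma$. Let $i$ be its zero section.
There are an open neighborhood $W$ of $i(\Sigma)$ and a local diffeomorphism
$G_0:W\to\mc N$ with $G_0\circ i=\lambda$. For a map $G:W\to\mc N$, we set
$$
\beta:=q^*i^*G^*\theta,\qquad
\eta_u:=G^*\theta-(1-u)\beta\qquad(0\le u\le1).
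$$
Then $i^*\eta_0=0$ and $\eta_1=G^*\theta$.
Where $\eta_u$ is a contact form, we define a vector field $V_u$ by
$$
\eta_u(V_u)=0,\qquad(\iota_{V_u}d\eta_u+\beta)|_{\op{Ker}\eta_u}=0 .
$$
For $G=G_0$, we have $\beta=0$ and $V_u=0$.

Take a locally finite cover of $\Sigma$ by compact sets $K_j$, and a locally
finite family of compact neighborhoods $W_j\subset W$ of $i(K_j)$ with
$i\circ q(W_j)\subset W_j$. If $G$ is sufficiently $C^3$-close to $G_0$ on
$W_j$, then
\begin{itemize}
\item $G$ is an immersion on $W_j$, and all $\eta_u$ are contact forms there,
\item the trajectories of $V_u$ starting on $i(K_j)$ stay in the interior of
$W_j$ for $0\le u\le1$.
\end{itemize}
By Fact~\ref{fact:approx}, these conditions hold for all $j$ for some real
analytic $G$, which can be taken arbitrarily close to $G_0$.
The flow $\psi_u$ of $V_u$ is then defined and real analytic near $i(\Sigma)$.
Since
$$
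\frac{d}{du}\psi_u^*\eta_u=\psi_u^*(\beta+\iota_{V_u}d\eta_u)
$$
is a multiple of $\psi_u^*\eta_u$, the form $\psi_1^*\eta_1$ is a multiple of
$\eta_0$. So $G\circ\psi_1\circ i$ is a real analytic Legendrian immersion.
As $G\to G_0$, the fields $V_u$ tend to zero with all derivatives on each
$W_j$, and $G\circ\psi_1\circ i$ tends to $\lambda$.
\end{proof}

\end{document}
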